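\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{\textit{\roman{enumi})}}

\title{A short proof of pinning in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{QEW, mean curvature flow, pinning, Lipschitz percolation}
\subjclass[2020]{35R60, 60K35, 74N20}

\begin{document}

\begin{abstract}
Dirr, Dondl and Scheutzow showed that a Poisson field of obstacles stops a weakly driven interface, both under mean curvature flow and under the Quenched Edwards-Wilkinson equation. We give a short, self-contained proof in all dimensions. One stationary supersolution serves both equations. It is a minimum of translates of a single smooth radial function, with no gluing. The percolation result that selects the translates is proved by a direct induction.
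\end{abstract}

\maketitle

\section{Introduction}

A phase boundary or dislocation line in a disordered material feels three forces: the applied load, its own tension, and the resistance of the impurities it meets. The interface is called pinned if the last two hold it back for all time. Pinning at a positive load explains how a viscous law of motion can produce hysteresis, however slowly the load is varied.

Let $n\ge1$, and describe the interface at time $t$ by the graph of $u(\cdot,t)\colon\R^n\to\R$. The load is a constant $F$, and the impurities exert a force $f(x,y,\omega)\le0$, defined on a probability space $(\Omega,\mathcal F,\P)$. We usually suppress $\omega$. Writing
\[
\kappa(u):=\frac1n\div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)
\]
for the mean curvature, we consider forced mean curvature flow (MCF),
\begin{equation}\label{eq:MCF}
\partial_t u=\sqrt{1+|\nabla u|^2}\,\big(\kappa(u)+f(x,u)+F\big),\qquad u(\cdot,0)=0,
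\end{equation}
and its counterpart for small slopes, the Quenched Edwards-Wilkinson equation (QEW),
\begin{equation}\label{eq:QEW}
\partial_t u=\Delta u+f(x,u)+F,\qquad u(\cdot,0)=0.
\end{equation}
See \cite{Kar97} for the physical background, \cite{DY06} for periodic media, and \cite{BT15,FI26} for interfaces that keep moving through a random medium.

Our aim is a simple proof of the result of Dirr, Dondl and Scheutzow \cite{DDS11}: for obstacles at the points of a Poisson process, both equations have a non-negative stationary supersolution at some load $F>0$. What makes this delicate is that a Poisson process has holes of every size, which the supersolution has to span or climb over.

In \cite{DDS11}, a layer of obstacles is selected by the Lipschitz percolation theorem of \cite{DDGHS10}, whose proof counts dual paths. The selected obstacles are projected to a common height, where a minimum of piecewise defined radial solutions gives a flat supersolution. A gluing function is then added to restore the heights, and its second derivatives have to be absorbed. Mean curvature flow needs a second construction, from Delaunay surfaces, and an estimate for the curvature of a sum. The splitting into a flat part and a lifting part recurs in later work \cite{DJ19,DJS20}. For curves in the plane, a construction based on \cite{DDS11} gives the optimal dependence on the obstacle density \cite{CDO22}.

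We keep the selection by percolation and the minimum of radial functions from \cite{DDS11}, but leave every obstacle at its own height. A radial function with slope $\eps r^{-n}$ has negative Laplacian and negative mean curvature away from its center. Between the radii $d$ and $2d$ it rises by an amount of order $\eps d^{1-n}$. Copies attached to neighboring obstacles therefore cross by themselves, provided the heights of the obstacles differ by less than this amount. A box of width $d$ and height $\eps d^{1-n}$ has volume $\eps d$, so for large $d$ it is very likely to contain an obstacle. Since functions are only translated and never added, the nonlinearity of $\kappa$ plays no role in joining them. For the percolation step we replace path counting by a recursive inequality for the tail of a growing surface.

Section~\ref{sec:construction} contains the assumptions and the complete proof. We close with some comments in Section~\ref{sec:conclusion}.

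\section{Construction of a common supersolution}\label{sec:construction}

The assumptions are those of \cite{DDS11}. The obstacle field is
\[
f(x,y,\omega)=\sum_{i\in\N} f_i(\omega)\,\phi\big(x-x_i(\omega),\,y-y_i(\omega)\big),
\]
subject to the following two conditions.

\begin{condition}[Obstacle shape]\label{cond:shape}
The function $\phi\in C^\infty(\R^n\times\R)$ is non-positive. For some $r_1>\sqrt n\,r_0>0$, it vanishes outside the Euclidean ball of radius $r_1$ about the origin, and $\phi\le-1$ on $[-r_0,r_0]^{n+1}$.
\end{condition}

\begin{condition}[Obstacle distribution]\label{cond:dist}
The centers $(x_i,y_i)$ form a Poisson process of intensity $\lambda>0$ in $\R^n\times[r_1,\infty)$. The strengths $f_i$ are strictly positive, iid, and independent of the centers.
\end{condition}

We begin with the percolation result. For the nearest neighbor graph, where $N=2n$, it is due to \cite{DDGHS10}, with the constant $1/(8n)$ obtained in \cite{GH10}. Our proof lets a surface rise until it is stuck. Growth rules of this kind are well known, see \cite{TL92,BT15} and the branching random walk sketch in \cite{DDGHS10}. What shortens the argument is the estimate \eqref{eq:recursion}. We write $\N_0=\{0,1,2,\dots\}$.

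\begin{theorem}[Lipschitz percolation]\label{thm:perc}
Let $\sim$ be the adjacency relation of a graph on $\Z^n$ with all degrees at most $N$, where $N\ge1$. Let the sites of $\Z^n\times\N_0$ be independently open or closed, each being closed with probability at most $1/(4N)$. Then there is a random function $L$ on $\Z^n$, almost surely with values in $\N_0$, such that almost surely
\begin{enumerate}
\item $(k,L(k))$ is open for every $k$,
\item $|L(k)-L(m)|\le1$ whenever $k\sim m$.
\end{enumerate}
Moreover, $\P\{L(k)\ge j\}\le(2N)^{-j}$ for all $k\in\Z^n$ and $j\in\N_0$.
\end{theorem}

\begin{proof}
Start from $L_0\equiv0$. Put $L_{t+1}(k)=L_t(k)+1$ if the site $(k,L_t(k))$ is closed, or if $L_t(m)\ge L_t(k)+2$ for some $m\sim k$. Otherwise put $L_{t+1}(k)=L_t(k)$. With $\theta=1/(2N)$, we show by induction on $t$ that
\[
\P\{L_t(k)\ge j\}\le\theta^j\qquad\text{for all }k\in\Z^n,\ j\in\N_0.
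\]
This is trivial if $t=0$ or $j=0$. If $L_{t+1}(k)\ge j+1$, then column $k$ has made the step from $j$ to $j+1$. Heights never decrease, so either $L_t(k)\ge j$ and $(k,j)$ is closed, or $L_t(m)\ge j+2$ for some $m\sim k$.

The rule does not consult the site $(k,j)$ until column $k$ has reached height $j$. Hence the event $\{L_t(k)\ge j\}$ is determined by the other sites, and is independent of the state of $(k,j)$. The induction hypothesis now gives
\begin{equation}\label{eq:recursion}
\P\{L_{t+1}(k)\ge j+1\}\le\frac{1}{4N}\,\theta^j+N\theta^{j+2}=\theta^{j+1}.
\end{equation}

The increasing limit $L=\lim_t L_t$ obeys the same tail bound. Thus, almost surely, every column eventually stops. Once column $k$ and its neighbors have stopped, neither reason to rise applies at $k$. This gives \textit{i)} and \textit{ii)}.
\end{proof}

The next statement combines the two pinning theorems of \cite{DDS11}. By a \emph{solution} of \eqref{eq:MCF} or \eqref{eq:QEW} we mean a classical solution, or a continuous viscosity solution \cite{CIL92}, that satisfies a bound $u\le Me^{a|x|}$ on each bounded time interval. Some growth restriction is implicit in any comparison argument on $\R^n$, already for the heat equation.

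\begin{theorem}[Pinning for QEW and MCF]\label{thm:pinning}
Assume Conditions~\ref{cond:shape} and~\ref{cond:dist}. There are a deterministic $F^*>0$ and a measurable $v\colon\R^n\times\Omega\to[0,\infty)$ such that, almost surely, $v$ is Lipschitz continuous on $\R^n$ and
\begin{enumerate}
\item $\Delta v+f(x,v)+F^*\le0$ in the viscosity sense and in the sense of distributions,
\item $\kappa(v)+f(x,v)+F^*\le0$ in the viscosity sense,
\item for $F\le F^*$, every solution of \eqref{eq:MCF} or \eqref{eq:QEW} satisfies $u(\cdot,t)\le v$ for all $t$.
\end{enumerate}
\end{theorem}

From now on $\A$ stands for either of the operators $\Delta$ and $\kappa$. Fix $\bar f>0$ with $\P\{f_1\ge\bar f\}>0$, and call obstacle $i$ \emph{strong} if $f_i\ge\bar f$. The centers of the strong obstacles form a Poisson process of intensity $\mu=\lambda\,\P\{f_1\ge\bar f\}>0$.

Our only building block is a radial power function (a logarithm if $n=1$), smoothed near the origin. Such barriers are classical in elliptic theory, compare \cite[Lemma~4.1]{CC95}.

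\begin{definition}[Local supersolution]
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,r_0/2]$ and $\chi=1$ on $[r_0,\infty)$. For $\eps>0$ let
\[
\Psi(r):=\eps\int_0^r\chi(s)\,s^{-n}\,\mathrm ds,\qquad \psi(x):=\Psi(|x|).
\]
\end{definition}

The function $\Psi$ is non-negative and non-decreasing. The function $\psi$ is smooth, and each of its derivatives of order at least one is bounded on $\R^n$.

\begin{proposition}\label{prop:local}
If $\eps$ is small enough, then for both choices of $\A$
\[
\A(\psi)(x)+\bar f\phi(x,\psi(x))<0\qquad\text{for all }x\in\R^n.
\]
\end{proposition}

\begin{proof}
On $\{|x|\le r_0\}$ we have $\psi\to0$ in $C^2$ as $\eps\to0$. For small $\eps$ it follows that $\A(\psi)<\bar f$ and $\psi\le r_0$ on this ball, and the latter gives $\phi(x,\psi(x))\le-1$.

For $r=|x|>r_0$ it suffices to show $\A(\psi)<0$. Here $\Psi'=\eps r^{-n}$ and $\Psi''=-n\Psi'/r$. With $W=\sqrt{1+(\Psi')^2}$ we get
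\begin{align*}
\Delta\psi&=\Psi''+(n-1)\frac{\Psi'}{r}=-\frac{\Psi'}{r},\\
n\,\kappa(\psi)&=\frac{\Psi''}{W^3}+(n-1)\frac{\Psi'}{rW}
=-\frac{\Psi'}{rW^3}\big(1-(n-1)(\Psi')^2\big).
\end{align*}
Both are negative once $(n-1)\eps^2<r_0^{2n}$.
\end{proof}

Fix such an $\eps$. We cut the half space into boxes whose height is dictated by $\Psi$.

\begin{definition}[Rescaling]
For $d\ge r_0$, $k\in\Z^n$ and $j\in\N_0$, let
\begin{enumerate}
\item $h:=\frac12\big(\Psi(2d)-\Psi(d)\big)$,
\item $Q_k:=\frac{d}{\sqrt n}\big(k+[0,1)^n\big)$, a cube of diameter $d$,
\item $Q_{k,j}:=Q_k\times[r_1+jh,\,r_1+(j+1)h)$.
\end{enumerate}
Write $k\sim m$ if $k\ne m$ and $\operatorname{dist}(Q_k,Q_m)\le3d$.
\end{definition}

By scaling, the relation $\sim$ does not depend on $d$. Every $k$ has the same finite number $N=N(n)$ of neighbors.

\begin{proposition}[Selected obstacles]\label{prop:select}
If $d$ is large enough, then almost surely one can select for each $k\in\Z^n$ a strong obstacle, with center $(\xi_k,\eta_k)$, so that $\xi_k\in Q_k$ and
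\begin{equation}\label{eq:heights}
\eta_m+\Psi(d)<\eta_k+\Psi(2d)\qquad\text{whenever }k\sim m.
\end{equation}
\end{proposition}

\begin{proof}
Call $(k,j)$ open if $Q_{k,j}$ contains the center of a strong obstacle. The boxes are disjoint, so the sites are independent, and each is closed with probability $\exp(-\mu|Q_{k,j}|)$. Since $2h\ge\eps d\,(2d)^{-n}$,
\begin{equation}\label{eq:volume}
|Q_{k,j}|=\Big(\frac d{\sqrt n}\Big)^n h\ge\frac{\eps d}{2(2\sqrt n)^n}.
\end{equation}
Theorem~\ref{thm:perc} therefore applies for large $d$. Select the strong obstacle of smallest index centered in $Q_{k,L(k)}$. If $k\sim m$, then $L(m)\le L(k)+1$. Hence $\eta_m<\eta_k+2h$, which is \eqref{eq:heights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinning}, i) and ii)]
Fix $d$ as in Proposition~\ref{prop:select}. By Proposition~\ref{prop:local} and compactness, there is a deterministic $F^*>0$ such that, for both choices of $\A$,
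\begin{equation}\label{eq:Fstar}
\A(\psi)(x)+\bar f\phi(x,\psi(x))+F^*\le0\qquad\text{for }|x|\le2d.
\end{equation}
Let $\psi_k(x):=\eta_k+\psi(x-\xi_k)$, and define
\[
v(x):=\min\big\{\psi_k(x)\,:\,k\in\Z^n,\ |x-\xi_k|\le3d\big\}.
\]
The minimum runs over a finite, non-empty set, and $v\ge r_1>0$. On the null set where the selection fails, put $v=0$. The function $v$ is measurable by construction.

The key observation is that the cutoff at distance $3d$ is never felt. Let $x\in Q_m$, so that $|x-\xi_m|\le d$. If $2d\le|x-\xi_k|\le3d$, then $k\sim m$, and \eqref{eq:heights} gives
\[
v(x)\le\psi_m(x)\le\eta_m+\Psi(d)<\eta_k+\Psi(2d)\le\psi_k(x).
\]
So the minimum at $x$ is attained by some $k$ with $|x-\xi_k|<2d$. This $k$ takes part in the minimum throughout the open ball $B_d(x)$, whence
\begin{equation}\label{eq:touch}
v\le\psi_k\ \text{ on }B_d(x),\qquad v(x)=\psi_k(x).
\end{equation}
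All terms of $f$ are non-positive and the selected obstacles are strong, so $f\le\bar f\phi(\cdot-\xi_k,\cdot-\eta_k)$. Together with \eqref{eq:Fstar} this yields
\begin{equation}\label{eq:super}
\A(\psi_k)(x)+f(x,v(x))+F^*\le0.
\end{equation}

Thus $v$ is touched from above, at every point, by a smooth function satisfying the required inequality at that point. The assertions follow directly. First, \eqref{eq:touch} gives $v(x')-v(x)\le\|\nabla\psi\|_\infty|x'-x|$ whenever $|x'-x|<d$, so $v$ is Lipschitz.

Next, if $\zeta\in C^2$ and $v-\zeta$ has a local minimum at $x$, then so does $\psi_k-\zeta$. Hence $\nabla\zeta=\nabla\psi_k$ and $D^2\zeta\le D^2\psi_k$ at $x$, so $\A(\zeta)(x)\le\A(\psi_k)(x)$. By \eqref{eq:super}, both viscosity inequalities hold.

Finally, let $\Delta_\tau w(x):=\tau^{-2}\sum_{i=1}^n\big(w(x+\tau e_i)+w(x-\tau e_i)-2w(x)\big)$ for $0<\tau<d$. By \eqref{eq:touch}, Taylor's formula and \eqref{eq:super},
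\[
\Delta_\tau v(x)\le\Delta_\tau\psi_k(x)\le-f(x,v(x))-F^*+C\tau,
\]
where $C$ depends only on $n$ and $\|D^3\psi\|_\infty$. As $\tau\to0$, $\Delta_\tau v$ converges to $\Delta v$ in distributions, which completes \textit{i)}.
\end{proof}

Part \textit{iii)} is the usual comparison principle, which is invoked without proof in \cite{DDS11}. As $f$ is unbounded, we include the standard argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:pinning}, iii)]
Both equations have the form
\[
\partial_tu=\tr\big(A(\nabla u)D^2u\big)+W(\nabla u)\big(f(x,u)+F\big).
\]
For QEW, $W=1$ and $A=I$. For MCF, $W(q)=\sqrt{1+|q|^2}$ and $A(q)=\frac1n\big(I-q\otimes q/W(q)^2\big)$. In both cases $A$ is bounded, and $A$ and $W$ are Lipschitz.

Let $u\le Me^{a|x|}$ on $\R^n\times[0,T]$, with $M,a\ge0$. For $K>0$ put
\[
P(x,t):=(T-t)^{-1}\exp\big(Kt+(a+1)\sqrt{1+|x|^2}\big).
\]
Suppose that $u>v$ somewhere in $\R^n\times[0,T)$. The ratio $(u-v)/P$ is non-positive at $t=0$ and is at most $M(T-t)e^{-|x|}$. It therefore attains a positive maximum $\sigma$ at some $(x,t)$ with $0<t<T$. Let $p=\sigma P$, and let $k$ be as in \eqref{eq:touch}. Then the smooth function $\psi_k+p$ touches $u$ from above at $(x,t)$.

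At this point, write $q=\nabla\psi_k$, $q'=q+\nabla p$ and $g(y)=\bar f\phi(x-\xi_k,y-\eta_k)+F^*$. Since $f(x,\cdot)+F\le g$, the equation for $u$ and \eqref{eq:Fstar} give, respectively,
\begin{align*}
Kp\le\partial_tp&\le\tr\big(A(q')(D^2\psi_k+D^2p)\big)+W(q')\,g(\psi_k+p),\\
0&\ge\tr\big(A(q)D^2\psi_k\big)+W(q)\,g(\psi_k).
\end{align*}
We subtract, using that $\nabla\psi$, $D^2\psi$, $g$ and $g'$ are bounded, and obtain
\[
Kp\le C\big(p+|\nabla p|+|D^2p|\big)\le C'p,
\]
with $C'$ independent of $K$, $\sigma$, $k$ and $(x,t)$. For $K>C'$ this is a contradiction.
\end{proof}

\begin{remark}
For $x\in Q_m$ we have $v(x)\le r_1+(L(m)+1)h+\Psi(d)$. Hence
\[
\P\{v(x)>r_1+\Psi(d)+jh\}\le(2N)^{-j},\qquad j\in\N_0,
\]
so the height of the pinned interface has an exponential tail, uniformly in space and time.
\end{remark}

\begin{remark}\label{rem:exponent}
Any slope $\eps r^{-\beta}$ with $n-1<\beta<n+1$ would serve. The lower bound on $\beta$ gives Proposition~\ref{prop:local}. The upper bound makes the volume in \eqref{eq:volume}, now of order $d^{\,n+1-\beta}$, tend to infinity. For $n=1$ and $\beta=1/2$ the height $h$ tends to infinity as well, so the boxes contain arbitrarily many lattice points. The proof then also covers the variant for $n=1$ discussed in \cite{DDS11}, in which obstacles of iid positive strength sit on a lattice.
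\end{remark}

\section{Conclusions}\label{sec:conclusion}

Pinning in both models comes from the gap between the exponents $n-1$ and $n+1$ in Remark~\ref{rem:exponent}. A radial supersolution can rise fast enough to make up for the differences in height between suitably chosen obstacles. The constants $\bar f$, $\eps$, $d$ and $F^*$ are chosen one after the other, each simply small or large enough.

We have made no attempt to optimize the load. As $\lambda\to0$, the proof takes $d$ of order $1/\lambda$ and gives $F^*$ of order $\lambda^{n+1}$, whereas the critical force in the planar model of \cite{CDO22} is of order $\lambda^{1/2}$. It would be interesting to know whether a profile $\Psi$ adapted to $d$ yields the optimal order in every dimension.

\end{document}
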